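\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Algorithm for Finding Out-trees above the Minimum Out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph in which every vertex has at least $\delta$ out-neighbors contains every out-tree with $\delta+1$ vertices. We give a randomized algorithm of runtime $2^{O(k)}n^{O(1)}$ that decides whether such a digraph on $n$ vertices contains a given out-tree with $\delta+k$ vertices. Nothing is assumed about in-degrees or connectivity. For directed paths, and for all out-trees of bounded degree, the algorithm is deterministic. This extends to digraphs a theorem of Fomin, Golovach, Sagunov and Simonov (Proc.\ SODA'24) and lowers its dependence on $k$ from $2^{k^{O(1)}}$ to $2^{O(k)}$.
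\end{abstract}

\section{Introduction}

An \emph{out-tree} is a rooted tree whose edges are all directed away from the root. The Color Coding method of Alon, Yuster and Zwick \cite{AYZ} decides in time\footnote{The notation $O^*$ suppresses factors polynomial in the size of the input.} $O^*(2^{O(m)})$ whether a digraph $D$ contains a given out-tree $T$ with $m$ vertices. This bound says little when $D$ has large degrees. If every vertex of $D$ has at least $\delta$ out-neighbors, then any out-tree with at most $\delta+1$ vertices can be embedded greedily, so the first nontrivial instances already have $m=\delta+2$. In the {\sc $(\delta+k)$-Out-Tree} problem we are given such a digraph $D$ and an out-tree $T$ with $\delta+k$ vertices, where $k$ is the parameter, and we must decide whether $D$ contains $T$.

For undirected graphs the greedy bound is known as Chv\'atal's Lemma \cite{Chv}. Fomin, Golovach, Sagunov and Simonov \cite{FGSS} proved that tree containment above this bound is fixed-parameter tractable (FPT), by a randomized algorithm of runtime $O^*(2^{k^{O(1)}})$. They also showed that the problem is NP-complete for trees with at most $(1+\varepsilon)\delta$ vertices, for every $\varepsilon>0$. Their algorithm depends on the symmetry of adjacency. It starts an embedding at a convenient vertex of the tree, and it uses that a vertex has at most three neighbors on a shortest path. Under an out-degree condition we can only grow an embedding away from the root, and a vertex may send arcs to a whole shortest path.

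Directed versions of such problems are often intractable. Finding a long directed cycle above the minimum degree is NP-hard, even in 2-connected digraphs with large in- and out-degrees (Czy\.zewska and Pilipczuk \cite{CP}). Finding a long directed path above the diameter is NP-hard for fixed $k\ge5$ in 2-strongly-connected digraphs \cite{Detours}. Finding a long directed cycle above the girth is W[1]-hard (Jacob, W{\l}odarczyk and Zehavi \cite{JWZ}). As far as we know, the parameterized complexity of {\sc $(\delta+k)$-Out-Tree} was open even when $T$ is a directed path.

We settle it for all out-trees, with a randomized algorithm of runtime $O^*(2^{O(k)})$ that has no false positives. The algorithm is deterministic when $T$ has bounded degree. Applied to symmetric digraphs, it improves the runtime of \cite{FGSS}. The linear exponent is best possible under standard assumptions. Indeed, the case $\delta=0$ includes directed {\sc $k$-Path}. By Ajaykrishnan et al.\ \cite[Theorem 1.3]{ALSX}, a deterministic $O^*(2^{k/s(k)})$-time algorithm for that problem, with $s$ computable, nondecreasing and unbounded, implies $\mathrm{FPT}=\mathrm{W}[1]$. A randomized one would give a randomized FPT algorithm for {\sc Clique}.

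The proof has two cases. If $T$ has many internal vertices, we show that either $D$ contains $T$, or every embedding of a small top part of $T$ lies almost entirely in a dense set of about $\delta$ vertices. It then remains to locate $O(k)$ vertices by Color Coding. If $T$ has few internal vertices, we color the host at random with one color for each parent of a leaf, and give each color about as many vertices as that parent needs. With probability $2^{-O(k)}$ this places all but $O(k)$ leaves correctly.

Several ingredients come from earlier work. Saving room for the last vertices by using non-neighbors of their parents is a central idea of \cite{FGSS}. Completing a tree by switching unused vertices into a randomly embedded part is the absorption technique used by Kathapurkar and Montgomery \cite{KM} in dense digraphs. Coloring the host so that two parts of a pattern can be embedded independently is the Divide-and-Color step of \cite{CLSZ,KMRR}. Cohen et al.\ \cite{Cohen} applied that step to out-trees split at a vertex, with color probabilities matched to the sizes of the parts. We use such a split and such unequal colors in Section \ref{sec:few}.

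Digraphs have no loops or parallel arcs, but they may have cycles of length two. Throughout, $n=|V(D)|$ and $m=|V(T)|=\delta+k\le n$, and every out-degree in $D$ is at least $\delta$. We write $N^+(v)$ for the set of out-neighbors of $v$, and $N^+[v]=N^+(v)\cup\{v\}$. A vertex of $T$ is a \emph{leaf} if it has no child and \emph{internal} otherwise. A \emph{top} of $T$ is a subtree containing the root. An \emph{embedding} is an injective map to $V(D)$ that sends arcs to arcs, and a \emph{partial embedding} is an embedding of a top. A vertex of $D$ is \emph{free} if it is not in the image $\im\psi$ of the current map $\psi$.

\section{Color Coding and Absorption}\label{sec:tools}

This section collects four tools. The first three are proved in the Appendix. We begin with the form of Color Coding that we need.

\begin{lemma}\label{cc}
Let $V(D)$ be colored with $q$ colors, let $\Sigma=V(D)\cup\{*,\bot\}$, and let $F$ be an out-tree with at most $n$ vertices. Suppose we are given lists $L(t)\subseteq\Sigma$ for $t\in V(F)$, a relation $R\subseteq\Sigma\times\Sigma$, and weights $w_1,w_2:V(F)\times\Sigma\to\{0,\dots,n\}$. Call $f:V(F)\to\Sigma$ \emph{admissible} if
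\begin{itemize}
\item $f(t)\in L(t)$ for every $t$, and $(f(t),f(t'))\in R$ for every arc $tt'$;
\item the vertices mapped into $V(D)$ receive distinct colors;
\item no vertex mapped to $*$ has two children mapped into $V(D)$.
\end{itemize}
In time $O^*(3^q)$ we can find an admissible map for every attainable pair of totals $\sum_t w_i(t,f(t))$, $i=1,2$.
\end{lemma}

When the lists exclude $*$ and $\bot$ and $R$ is the arc set of $D$, an admissible map is an embedding with distinct colors. Naor, Schulman and Srinivasan \cite{NSS} construct the following two families for a set of at most $n$ elements, in time $O^*(2^{O(q)})$. A \emph{perfect hash family} consists of $q$-colorings, and every set of at most $q$ elements gets distinct colors in one of them. A \emph{universal set} consists of red--blue colorings, and it induces every possible coloring on every set of at most $q$ elements. With a perfect hash family, Lemma \ref{cc} finds maps that send at most $q$ vertices injectively into $V(D)$.

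From now on we assume that
\begin{equation}\label{standing}
k\ge\log_2 n\qquad\text{and}\qquad \delta\ge c_0k,
\end{equation}
where $c_0$ is a large absolute constant. This loses nothing. If $k<\log_2n$, we raise $k$ to $\lceil\log_2n\rceil$ and lower $\delta$ accordingly, which changes $2^{O(k)}$ by a polynomial factor. If then $\delta<c_0k$, we have $m=O(k)$ and Color Coding solves the problem. The constant $c_0$ is chosen last. No constant hidden in a bound $O(k)$ below depends on it, so every such quantity is smaller than any fixed fraction of $\delta$ that we need.

The first inequality in (\ref{standing}) allows union bounds over all vertices of $D$, as in the next lemma.

\begin{lemma}\label{rounds}
Consider a random process that runs in rounds. Suppose that the history before each round determines whether the round is \emph{active}, and that an active round succeeds with conditional probability at least $\gamma$. Then the probability that at least $4k/\gamma$ rounds are active and fewer than $k$ rounds succeed is less than $1/n$.
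\end{lemma}

A \emph{slot} is a directed path $ab$ in $T$ where $b$ is a leaf, or a directed path $abc$ where $c$ is the only child of $b$.

\begin{lemma}\label{slots}
Let $j\ge k$, and let $F$ be a subforest of $T$ that contains all descendants of its vertices and has at least $12j$ internal vertices. In polynomial time we can find a set of at most $36j$ vertices of $F$ that is closed under taking parents in $F$ and contains $j$ disjoint slots.
\end{lemma}

A vertex $x$ of $D$ \emph{fits} an embedded slot if $\psi(a)x$ is an arc and, when $c$ exists, $x\psi(c)$ is an arc. A free vertex that fits a slot can replace $\psi(b)$. A partial embedding \emph{absorbs} a set $W\subseteq V(D)$ if its domain contains a family of disjoint slots such that every $x\in W$ fits at least $2k$ of them. Every partial embedding absorbs the empty set. A vertex $z$ of $D$ is \emph{tight} if $|N^+[z]|<m$.

\begin{lemma}\label{absorb}
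Suppose that $D$ does not contain $T$, and let $\psi$ be a partial embedding that absorbs $W$. Then $|\im\psi\cup W|<m$, and there is a tight vertex $z$ such that fewer than $k$ vertices of $\im\psi\cup W$ lie outside $N^+[z]$.
\end{lemma}

\begin{proof}
We enlarge $\psi$ one vertex at a time. Let $S$ be the current image, so $|S|<m$. Let $t$ be an unembedded vertex whose parent is embedded, and let $z$ be the image of the parent. If $z$ has a free out-neighbor, we map $t$ to it.

Otherwise $N^+[z]\subseteq S$. Then $|S|\ge\delta+1$, and fewer than $k$ vertices of $S$ lie outside $N^+(z)$. If $W$ has a free vertex $x$, take a slot that $x$ fits, that has not been used before, and whose vertex $b$ is mapped into $N^+(z)$. Map $t$ to the image of $b$, and map $b$ to $x$. Such a switch occurs only when $\delta+1\le|S|<m$, so fewer than $k$ times in all. Hence one of the $2k$ slots that $x$ fits is always available. Since the slots are disjoint, a switch does not affect the other slots.

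The image only grows, and $T$ cannot be embedded completely. So we eventually reach a state with $N^+[z]\cup W\cup\im\psi\subseteq S$ and $|S|<m$. This vertex $z$ is as required.
\end{proof}

\section{Algorithm for Out-trees with Many Internal Vertices}\label{sec:many}

Put
\[
\alpha=\frac1{2000},\quad \eta=\frac{\alpha^2}{8},\quad K=\frac{21k}{\alpha^2},\quad r=\frac{36k}{\eta^2}+48k,\quad M=36(4k+12K)+2r .
\]
Thus $K$, $r$ and $M$ are constant multiples of $k$. In this section $T$ has at least $M$ internal vertices. By Lemma \ref{slots}, we can fix a top $T_0$ with at most $36(4k+12K)$ vertices that contains $4k+12K$ disjoint slots. Note that $|V(T_0)|>3K$.

A set $W\subseteq V(D)$ is \emph{$\beta$-dense} if each of its vertices has at most $\beta\delta$ out-neighbors outside $W$ and at least $(1-4\beta)\delta$ in-neighbors in $W$. A \emph{core} is a nonempty $4\alpha$-dense set with at most $m$ vertices. Since $m\le(1+\alpha)\delta$, we have the following.
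\begin{equation}\label{miss}
\text{A vertex of a core $W$ has at most $17\alpha\delta$ non-in-neighbors and at most $17\alpha\delta$ non-out-neighbors in $W$.}
\end{equation}
A vertex of $D$ is \emph{strong} for $W$ if it has at least $\delta/2$ out-neighbors in $W$. All vertices of a core are strong for it.

\begin{lemma}\label{random}
Let $W$ be a core. Suppose that the images of the vertices of $4k$ disjoint slots are chosen one at a time, each uniformly from a subset of $W$ of size at least $\delta/3$ that may depend on earlier choices. With positive probability, every $x\in W$ fits at least $2k$ of the slots.
\end{lemma}

\begin{proof}
Fix $x\in W$. By (\ref{miss}), each of the at most $8k$ choices for a vertex $a$ or $c$ spoils its slot for $x$ with conditional probability at most $51\alpha<1/32$. So at least $2k$ slots are spoiled with probability at most $2^{8k}32^{-2k}<1/n$. Now sum over $x$.
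\end{proof}

A union of $\alpha$-dense sets is $\alpha$-dense. Hence, for each tight vertex $z$, the set $N^+[z]$ has a unique largest $\alpha$-dense subset, which we find by repeatedly deleting vertices that violate the definition. If this subset is nonempty, we add vertices to it one at a time as long as it remains a core, and we call the result $W(z)$. Otherwise $W(z)$ is undefined.

In the next two proofs, a \emph{round} extends a partial embedding by two vertices. The first is an unembedded internal vertex $a$ whose parent is embedded, and the second is a child $b$ of $a$. The round \emph{starts at} the image of the parent of $a$. A round is possible whenever fewer than $M$ vertices are embedded.

\begin{lemma}\label{size}
If $D$ does not contain $T$, then $m-K\le|W(z)|<m$ whenever $W(z)$ is defined.
\end{lemma}

\begin{proof}
Let $W=W(z)$. Take a top with at most $144k$ vertices and $4k$ disjoint slots. Embed it in $W$, mapping the root to a random vertex of $W$ and every other vertex to a random free out-neighbor in $W$ of its parent's image. By Lemma \ref{random}, some outcome absorbs $W$, and we fix it. Lemma \ref{absorb} gives $|W|<m$.

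Call a vertex \emph{leaky} if it has more than $4\alpha\delta$ out-neighbors outside $W$. No vertex can be added to $W$, so every vertex outside $W$ is leaky or has fewer than $(1-16\alpha)\delta$ in-neighbors in $W$.

Suppose that $|W|<m-K$, and put $s=\delta-|W|$. Then $s>20k/\alpha^2$. Also $s\le\alpha\delta$, because $W$ contains a nonempty $\alpha$-dense set. Every vertex of $D$ has at least $s$ out-neighbors outside $W$.

Extend the embedding by $8k/\alpha$ random rounds. To embed a vertex, toss a fair coin to select either the free out-neighbors of its parent's image in $W$ or those outside $W$. Choose uniformly from the selected set, or from the other one if it is empty. At most $u=144k+16k/\alpha$ vertices are ever used, and $2k+u\le2\alpha s$.

Fix a tight vertex $y$ with $|W\setminus N^+[y]|<k$, and let $X=N^+[y]\setminus W$. Then $s<|X|\le s+2k$. A round succeeds if it uses a vertex outside $W\cup X$. We claim that every round succeeds with conditional probability at least $\alpha/2$. Since $|X|+u\le2\alpha\delta$, a child of a vertex with a leaky image lands outside $W\cup X$ with probability at least $1/4$. Let the round start at $x$.

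{\em Case 1. $x$ is leaky:} The round succeeds with probability at least $1/4$.

{\em Case 2. At least half of the vertices of $X$ are leaky:} At most $s/2+k\le0.6s$ vertices of $X$ are not leaky, and $x$ has at least $s-u\ge0.9s$ free out-neighbors outside $W$. So with probability at least $\frac12\cdot\frac13$, the image of $a$ is leaky or lies outside $W\cup X$. The round succeeds with probability at least $1/24$.

{\em Case 3. Neither case applies:} The set $Y$ of free out-neighbors of $x$ in $W$ satisfies $(1-8\alpha)\delta\le|Y|\le\delta$. More than $s/2$ vertices of $X$ are not leaky, and each of them has at least $8\alpha\delta$ non-in-neighbors in $Y$. Hence a vertex of $Y$ has on average at most $s+2k-4\alpha s$ out-neighbors in $X$. With probability $1/4$ the coins send $a$ into $Y$ and $b$ outside $W$. In that event, $b$ misses $X$ with probability at least
\[
1-\frac{s+2k-4\alpha s}{s-u}=\frac{4\alpha s-2k-u}{s-u}\ge2\alpha .
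\]

This proves the claim. By Lemma \ref{rounds} and a union bound, some outcome has at least $k$ vertices outside $N^+[y]$ for every such $y$. This outcome absorbs $W$, contradicting Lemma \ref{absorb}.
\end{proof}

Let $\cW$ be a maximal family of pairwise disjoint sets among the cores $W(z)$. An embedding of $T_0$ is \emph{scattered} if, for every $W\in\cW$, more than $K$ vertices of its image lie outside $W$.

\begin{lemma}\label{seed}
If $D$ does not contain $T$, then no embedding of $T_0$ is scattered.
\end{lemma}

\begin{proof}
Let $\psi_0$ be an embedding of $T_0$. Extend it by $r$ rounds, mapping each new vertex to a uniformly random free out-neighbor of its parent's image. At most $M\le\eta\delta/2$ vertices are used, and $m\le(1+\eta)\delta$.

Fix a tight vertex $z$ and put $C=N^+[z]$. Let $G$ be the set of vertices of $C$ with at most $\eta\delta$ out-neighbors outside $C$. Call a vertex \emph{central} for $z$ if it has at most $\eta\delta$ out-neighbors outside $G$. A round is active if it starts at a vertex that is not central, and it succeeds if it uses a vertex outside $C$. In an active round, $a$ lands outside $G$ with probability at least
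\[
\frac{\eta\delta-M}{\eta\delta+m}\ge\frac\eta3 .
\]
If $a$ lands in $C\setminus G$, then $b$ lands outside $C$ with probability at least $\eta/3$, by the same estimate. So an active round succeeds with probability at least $\eta^2/9$.

By Lemma \ref{rounds}, there is an outcome in which every tight $z$ has at least $k$ successful rounds or fewer than $36k/\eta^2$ active rounds. Apply Lemma \ref{absorb} to this outcome with the empty set. It gives a tight $z$ with fewer than $k$ successful rounds. Hence at least $48k$ rounds start at a vertex that is central for $z$.

We next find a core. Since a central vertex exists, $|G|\ge(1-\eta)\delta$ and $|C\setminus G|\le2\eta\delta$. Each vertex of $G$ therefore has at most $3\eta\delta$ out-neighbors outside $G$, and at most $4\eta\delta$ non-out-neighbors in $G$. As $|G|\le2\delta$, at most $4\eta\delta/\alpha=\alpha\delta/2$ vertices of $G$ have more than $2\alpha\delta$ non-in-neighbors in $G$. Deleting them leaves a nonempty $\alpha$-dense set $G'\subseteq C$, and every central vertex has at most $\alpha\delta$ out-neighbors outside $G'$. So $W(z)$ is defined and contains $G'$.

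Some $W\in\cW$ shares a vertex with $W(z)$. This vertex has at least $(1-8\alpha)\delta$ out-neighbors in $W\cap W(z)$, so $|W(z)\setminus W|\le9\alpha\delta$. Thus every central vertex is strong for $W$.

Let $F$ consist of the vertices $a$ of the rounds that start at central vertices, together with all their descendants. Then $F$ is disjoint from $T_0$ and has at least $48k$ internal vertices. The parents of the roots of $F$ are mapped to vertices that are strong for $W$. Forget the images of the vertices of $F$. By Lemmas \ref{slots} and \ref{random}, we can embed at most $144k$ vertices of $F$ in $W$ so that the resulting partial embedding absorbs $W$. It extends $\psi_0$. By Lemmas \ref{absorb} and \ref{size}, fewer than $m-|W|\le K$ vertices of $\im\psi_0$ lie outside $W$.
\end{proof}

It remains to handle embeddings that begin inside a core. They have small certificates. A \emph{sketch} for a core $W$ consists of a top $T'\supseteq T_0$, a set $Z\subseteq V(T')$ with $|Z|\le12K$, and an embedding $\psi$ of the forest $T[Z]$ with the following properties.
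\begin{enumerate}
\item[(S1)] If $t\in Z$ has a child in $V(T')\setminus Z$, then $\psi(t)$ is strong for $W$.
\item[(S2)] If $t\in Z$ has a parent outside $Z$, then $\psi(t)\in W$, and $t$ is the only child of that parent in $Z$.
\item[(S3)] At least $m-|W|$ vertices of $\psi(Z)$ lie outside $W$.
\end{enumerate}

\begin{lemma}\label{sound}
If some core $W$ has a sketch, then $D$ contains $T$.
\end{lemma}

\begin{proof}
We may assume that $T'$ is the smallest top containing $V(T_0)\cup Z$, so it has $O(k)$ leaves. We map the vertices of $V(T')\setminus Z$ into $W$. We take parents before children, and we take the vertices of $T_0$ first.

When a vertex $t$ is to be embedded, the image of its parent, if there is one, is strong. At most one child of $t$ is embedded, and its image lies in $W$. Call a vertex of $W$ \emph{suitable} for $t$ if it has the required arcs from and to these images. By (\ref{miss}), at least $\delta/2-17\alpha\delta\ge0.49\delta$ vertices are suitable.

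For $t\in V(T_0)$, choose a free suitable vertex uniformly at random. At least $4k$ of the slots of $T_0$ avoid $Z$. By Lemma \ref{random}, we can fix an outcome in which every vertex of $W$ fits $2k$ of them. The images of $V(T_0)\cup Z$ will not change again.

For each later $t$, use a free suitable vertex if there is one. Suppose there is none. By (S3), at most $|W|$ vertices of $T'$ are to be mapped into $W$, so $W$ has a free vertex $x$. Consider the at least $0.49\delta$ vertices $b$ whose images are suitable for $t$. Discard $b$ in any of the following situations.
\begin{itemize}
\item $b\in V(T_0)\cup Z$, or $b$ is the parent of $t$, or the parent of $b$ is in $Z$ or has another child in $T'$. This excludes $O(k)$ vertices. The remaining ones have distinct parents, all mapped into $W$.
\item The image of the parent of $b$ is not an in-neighbor of $x$. This excludes at most $17\alpha\delta$ further vertices.
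\item The image of an embedded child of $b$ is not an out-neighbor of $x$. All such images lie in $W$, so this also excludes at most $17\alpha\delta$ vertices.
\end{itemize}
Some $b$ remains. Map $t$ to the image of $b$, and map $b$ to $x$.

In the end we have an embedding of $T'$ that absorbs $W$. By (S3), its image and $W$ together have at least $m$ vertices. Lemma \ref{absorb} shows that $D$ contains $T$.
\end{proof}

\begin{lemma}\label{complete}
Suppose that $|W|\ge m-K$ for all $W\in\cW$ and that no embedding of $T_0$ is scattered. If $D$ contains $T$, then some $W\in\cW$ has a sketch.
\end{lemma}

\begin{proof}
Let $\varphi$ be an embedding of $T$. Choose $W\in\cW$ such that $\varphi$ maps at most $K$ vertices of $T_0$ outside $W$. Grow $T_0$ one vertex at a time until $\varphi$ maps at least $m-|W|$ of its vertices outside $W$, and let $O$ be the set of these vertices. Then $|O|\le K$. Let $T'$ be the smallest top containing $V(T_0)\cup O$, and let $B\subseteq O$ consist of the vertices whose images are not strong.

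We claim that the vertices of $B$ have at most $4K$ children in $T'$ altogether. Let $T_1$ be the smallest top containing $O$ and some $K+1$ vertices of $T_0$ that are mapped into $W$. It has at most $2K+1$ leaves, so $B$ has at most $|B|+2K\le3K$ children in $T_1$. The other children of $B$ in $T'$ belong to $T_0$. Suppose there are more than $K$ of them. Restrict $\varphi$ to $T_0\cap T_1$ and map $K+1$ of these children outside $W$. This is possible because a vertex that is not strong has more than $\delta/2$ out-neighbors outside $W$. Extend greedily to $T_0$. The result has more than $K$ vertices in $W$ and more than $K$ outside $W$. As the members of $\cW$ are disjoint, it is scattered. This contradiction proves the claim.

Let $Z$ consist of $O$, the parents of the vertices of $O$, and the children of $B$ in $T'$, so that $|Z|\le6K$. While some vertex outside $Z$ has two children in $Z$, add it to $Z$. Each addition reduces the number of components of $T[Z]$, so finally $|Z|\le12K$. Now $T'$, $Z$ and the restriction of $\varphi$ to $Z$ form a sketch.
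\end{proof}

\begin{algorithm}[h!]
\caption{{\bf many-internal}$(T,D)$}
\begin{algorithmic}[1]
\STATE Compute the cores $W(z)$, the family $\cW$ and the top $T_0$.
\STATE {\bf if} some $W(z)$ has $m$ vertices or fewer than $m-K$ vertices {\bf then} return YES.
\STATE {\bf if} $T_0$ has a scattered embedding {\bf then} return YES.
\STATE {\bf if} some $W\in\cW$ has a sketch {\bf then} return YES.
\STATE Return NO.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thmany}
Assume (\ref{standing}). If $T$ has at least $M$ internal vertices, then {\bf many-internal} decides whether $D$ contains $T$ in deterministic time $O^*(2^{O(k)})$.
\end{theorem}

\begin{proof}
The answer YES is correct by Lemmas \ref{size}, \ref{seed} and \ref{sound}. The answer NO is correct by Lemma \ref{complete}. Lines 1 and 2 take polynomial time.

For line 3, partition $V(D)$ into \emph{classes}, namely the members of $\cW$ and singletons. An embedding of $T_0$ is scattered if and only if the classes can be colored red and blue so that its image has more than $K$ vertices of each color. Such a coloring clearly makes the embedding scattered. Conversely, take a scattered embedding. If some class contains more than $K$ vertices of the image, color only that class red. Otherwise color classes red until more than $K$ image vertices are red. Then at most $2K$ are red, and $|V(T_0)|>3K$. Only the classes that meet the image matter. So it suffices to run through a universal set on the classes and a perfect hash family, and to count red vertices with Lemma \ref{cc}.

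For line 4, encode a sketch by the map that equals $\psi$ on $Z$, equals $*$ on $V(T')\setminus Z$, and equals $\bot$ elsewhere. The lists forbid $\bot$ on $T_0$. The relation $R$ consists of the arcs of $D$, the pairs $(x,*)$ with $x$ strong, the pairs $(*,x)$ with $x\in W$, the pair $(*,*)$, and all pairs ending in $\bot$. One weight counts the images in $V(D)\setminus W$. Lemma \ref{cc} with $q=12K$ and a perfect hash family then finds a sketch if there is one.
\end{proof}

\section{Algorithm for Out-trees with Few Internal Vertices}\label{sec:few}

Now let $T$ have fewer than $M$ internal vertices. They form a top $I$. Let $P$ be the set of parents of leaves, and let $d_u$ be the number of leaf children of $u\in P$. For an embedding $g$ of $I$ or of $T$, and a leaf $\ell$ of $T$ with parent $u$, put $A_g(\ell)=N^+(g(u))$. Whether a given embedding of $I$ extends to $T$ is a bipartite matching problem.

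\begin{lemma}\label{hall}
If an embedding $g$ of $I$ does not extend to $T$, then there is a set $J$ of leaves, omitting fewer than $k$ leaves, such that $|A_g(\ell)|<m$ and $|A_g(\ell)\sd A_g(\ell')|\le2k$ for all $\ell,\ell'\in J$.
\end{lemma}

\begin{proof}
By Hall's theorem, there is a nonempty set $J$ of leaves such that $U=\im g\cup\bigcup_{\ell\in J}A_g(\ell)$ has fewer than $|V(I)|+|J|\le m$ vertices. Since $|U|\ge\delta$, the set $J$ omits fewer than $k$ leaves. For $\ell\in J$, the set $A_g(\ell)$ omits fewer than $k$ vertices of $U$.
\end{proof}

Under $g$, a leaf $\ell$ is \emph{close} to a vertex $v$ of $D$ if $|A_g(\ell)\sd N^+(v)|\le2k$. It is \emph{distant} from $v$ if $|A_g(\ell)\sd N^+(v)|>4k$.

Let $c$ be a lowest vertex of $T$ with at least $2k$ leaves below it. Let $T_A$ consist of $c$ and a minimal set of subtrees rooted at children of $c$ that together contain at least $2k$ leaves. They contain fewer than $4k$ leaves. Let $T_B$ consist of $c$ and the rest of $T$. Each of the two \emph{sides} $T_A$ and $T_B$ contains at least $2k$ leaves of $T$. We perform two tests.

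\begin{enumerate}
\item[(a)] For each $v\in V(D)$, look for an embedding of $I$ under which at least $k$ leaves are close to $v$ and at least $k$ are distant from $v$. The test succeeds if one is found.
\item[(b)] For each $x\in V(D)$ and each coloring in a universal set with $q=M$, find one embedding $g$ of $I$, if any exists, that maps $c$ to $x$, the other internal vertices of $T_A$ to red vertices, and those of $T_B$ to blue vertices. The test succeeds if one of the embeddings found extends to $T$.
\end{enumerate}
By Lemma \ref{cc}, both tests take time $O^*(2^{O(k)})$. Put $K_1=2M+14k$.

\begin{lemma}\label{near}
If (a) or (b) succeeds, then $D$ contains $T$. If both fail and $D$ contains $T$, then some embedding $\varphi$ of $T$ satisfies $|A_\varphi(\ell)\sd\im\varphi|\le K_1$ for all but at most $2k$ leaves $\ell$.
\end{lemma}

\begin{proof}
An embedding found in (a) extends to $T$. Otherwise the set $J$ of Lemma \ref{hall} would contain both a close leaf and a distant leaf, which is impossible. This proves the first statement.

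Suppose that both tests fail, and let $\varphi$ be an embedding of $T$. For $x=\varphi(c)$, some coloring in (b) agrees with $\varphi$. Let $g$ be the embedding found for this choice. It does not extend to $T$. By Lemma \ref{hall}, there is a vertex $v$ with $|N^+(v)|<m$ such that, under $g$, at least $k$ leaves on each side are close to $v$. Because of the colors, $\varphi$ on one side and $g$ on the other combine to an embedding of $I$. Since (a) fails, each side has fewer than $k$ leaves that are distant from $v$ under $\varphi$.

Suppose that more than $5k$ vertices of $\im\varphi$ lie outside $N^+(v)$, and that one of them is the image of a leaf $\ell$ that is not distant. Then fewer than $\delta-4k$ vertices of $N^+(v)$ are used, while $|A_\varphi(\ell)\cap N^+(v)|\ge\delta-4k$. So we can move $\ell$ into $N^+(v)$. After all such moves, $|\im\varphi\setminus N^+(v)|\le M+5k$. Since $|N^+(v)|<m$, we also have $|N^+(v)\setminus\im\varphi|\le M+5k$. Every leaf that is not distant now satisfies the required inequality.
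\end{proof}

The following estimate is of the kind given by the local lemma for permutations of Erd\H{o}s and Spencer \cite{ES}. A direct proof is in the Appendix.

\begin{lemma}\label{perm}
Let $|X|=|Y|=N\ge4$, and let $h$ pairs in $X\times Y$ be forbidden, with each element in at most $N/4$ of them. A uniformly random bijection from $X$ to $Y$ avoids all forbidden pairs with probability at least $e^{-4h/N}$.
\end{lemma}

Let $C\subseteq V(D)$. A vector $(s_u)_{u\in P}$ of nonnegative integers is \emph{balanced} for $C$ if $\sum_u s_u=|C|$ and $\sum_u|s_u-d_u|\le25K_1$. Since $|P|<M$, there are $2^{O(k)}$ balanced vectors.

A partition $(B_u)_{u\in P}$ of $C$, possibly with empty parts, is \emph{useful} if the following holds. There are integers $0\le e_u\le d_u$ with $\sum_u e_u\le25K_1$, and an embedding $\psi$ of the top formed by $I$ and $e_u$ leaf children of each $u\in P$, such that
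\[
B_u\subseteq N^+(\psi(u))\quad\text{and}\quad|B_u\setminus\im\psi|\ge d_u-e_u\qquad\text{for all }u\in P .
\]
A useful partition yields an embedding of $T$, by placing the remaining leaves of $u$ in $B_u$.

\begin{lemma}\label{buckets}
Suppose that (a) and (b) fail and that $D$ contains $T$. Then there are vertices $v_1,v_2$ and a vector $(s_u)$ balanced for $C=N^+(v_1)\cap N^+(v_2)$ such that a uniformly random partition of $C$ with $|B_u|=s_u$ is useful with probability at least $2^{-O(k)}$.
\end{lemma}

\begin{proof}
Take $\varphi$ from Lemma \ref{near}, and write $S=\im\varphi$ and $A(\ell)=A_\varphi(\ell)$. A leaf is \emph{regular} if $|A(\ell)\sd S|\le K_1$. A vertex of $S$ is \emph{scarce} if it lies outside $A(\ell)$ for more than $m/10$ regular leaves $\ell$. There are at most $10K_1$ scarce vertices. Let $Y$ be the set of regular leaves whose images are not scarce, and put $X=\varphi(Y)$ and $N=|Y|$. Then $|S\setminus X|\le M+2k+10K_1\le11K_1$.

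We first choose $C$. For $x\in V(D)$, let $f(x)$ be the fraction of the leaves $\ell\in Y$ with $x\in A(\ell)$. Choose $\ell_1,\ell_2\in Y$ independently and uniformly, and let $C=A(\ell_1)\cap A(\ell_2)$. A vertex $x$ lies in $C$ with probability $f(x)^2$, so
\[
\mathbb{E}\sum_{x\in C\setminus X}\frac1{f(x)}=\sum_{x\notin X}f(x)=\frac1N\sum_{\ell\in Y}|A(\ell)\setminus X|\le12K_1 .
\]
Fix a choice for which the sum on the left is at most $12K_1$. Put $t=|C\setminus X|$ and $t'=|X\setminus C|$. Then
\[
t\le12K_1,\qquad t'\le2K_1,\qquad\prod_{x\in C\setminus X}f(x)\ge e^{-12K_1},
\]
where the last bound uses $\ln(1/f)\le1/f$.

An \emph{assignment} is a map $\pi:X\cup C\to Y$ that restricts to a bijection from $X$ to $Y$ and satisfies $x\in A(\pi(x))$ for all $x$. Forbid the pairs $(x,\ell)\in X\times Y$ with $x\notin A(\ell)$. Each leaf is in at most $K_1\le N/4$ forbidden pairs, and each $x\in X$ is in at most $m/10\le N/4$. By Lemma \ref{perm}, the number of assignments is at least
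\begin{equation}\label{count}
e^{-4K_1}N!\prod_{x\in C\setminus X}f(x)N\ \ge\ e^{-16K_1}N!\,N^t .
\end{equation}

An assignment defines a partition of $C$, in which $B_u$ is the set of vertices assigned to leaves of $u$. Let $r_u$ be the number of leaves of $u$ in $Y$. Put $a_u=|B_u\setminus X|$ and $b_u=r_u-|B_u\cap X|$. Then $\sum a_u=t$ and $\sum b_u=t'$, and $s_u=|B_u|$ equals $r_u+a_u-b_u$. Hence $\sum|s_u-d_u|\le11K_1+t+t'\le25K_1$, so $(s_u)$ is balanced.

This partition is useful. Let $\psi$ agree with $\varphi$ on $I$ and on the leaves outside $Y$, and let $\psi(\pi(x))=x$ for $x\in X\setminus C$. Then $\psi$ embeds at most $13K_1$ leaves. Its image avoids $X\cap C$, and $B_u\cap X$ has exactly one vertex for each remaining leaf of $u$.

A partition determines the numbers $a_u$ and $b_u$, and it comes from at most
\[
t'!\prod_u\frac{r_u!}{b_u!}\,r_u^{a_u}
\ \le\ t'!\prod_u\frac{s_u!}{b_u!}\,r_u^{b_u}
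\ \le\ N^{t'}\prod_u s_u!
\]
assignments. The first inequality is $r_u!\,r_u^{a_u}\le(r_u+a_u-b_u)!\,r_u^{b_u}$, which is checked separately for $a_u\ge b_u$ and $a_u<b_u$. The second is the multinomial theorem.

We have $|C|=N+t-t'$ and $|t-t'|\le N/2$, so $|C|!\le2^{|t-t'|}N!\,N^{t-t'}$. Together with (\ref{count}), this gives
\[
\sum\frac{\prod_u s_u!}{|C|!}\ge2^{-O(k)},
\]
where the sum is over the useful partitions with balanced size vectors. Each term is the probability of its partition among all partitions with the same size vector. There are $2^{O(k)}$ balanced vectors, so one of them is as required.
\end{proof}

We test a partition with a balanced size vector for usefulness as follows. Try all $2^{O(k)}$ vectors $(e_u)$ for which the numbers $q_u=s_u-d_u+e_u$ are nonnegative. We need an embedding that maps each $u\in P$ to a vertex $x$ with $B_u\subseteq N^+(x)$, and that uses at most $q_u$ vertices of each $B_u$. Note that $\sum q_u\le50K_1$.

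Give each $B_u$ its own palette of $q_u$ colors, and forbid its vertices if $q_u=0$. Give $V(D)\setminus C$ a further palette of $M+25K_1$ colors. Color every vertex at random from its palette, and apply Lemma \ref{cc}. An embedding with distinct colors respects the bounds $q_u$. Conversely, an embedding that respects them gets distinct colors with probability at least $2^{-O(k)}$, because $q!/q^q\ge e^{-q}$. So the test never accepts wrongly, and it accepts a useful partition with probability at least $2^{-O(k)}$.

\begin{algorithm}[h!]
\caption{{\bf few-internal}$(T,D)$}
\begin{algorithmic}[1]
\STATE {\bf if} test (a) or test (b) succeeds {\bf then} return YES.
\FORALL{$v_1,v_2\in V(D)$ and all vectors $(s_u)$ balanced for $C=N^+(v_1)\cap N^+(v_2)$}
\FOR{$2^{O(k)}$ independent trials}
\STATE Choose a uniformly random partition of $C$ with $|B_u|=s_u$ for all $u\in P$.
\STATE {\bf if} the usefulness test accepts it {\bf then} return YES.
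\ENDFOR
\ENDFOR
\STATE Return NO.
\end{algorithmic}
\end{algorithm}

By Lemmas \ref{near} and \ref{buckets}, this algorithm never returns YES wrongly. With enough trials, it returns YES with probability at least $1/2$ whenever $D$ contains $T$. Combining it with Theorem \ref{thmany} and the reduction to (\ref{standing}), we obtain our main result.

\begin{theorem}\label{main}
{\sc $(\delta+k)$-Out-Tree} has a randomized algorithm of runtime $O^*(2^{O(k)})$ that rejects every no-instance and accepts every yes-instance with probability at least $1/2$.
\end{theorem}

\begin{corollary}
The bound of Theorem \ref{main} holds for out-forests with $\delta+k$ vertices, and for trees with $\delta+k$ vertices in undirected graphs of minimum degree at least $\delta$. For directed paths, and for out-trees whose out-degrees are bounded by a constant, it is achieved by a deterministic algorithm.
\end{corollary}

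\begin{proof}
For an out-forest, add a common new root, and add to $D$ a new vertex with arcs to all old vertices. Only the new root can be mapped to the new vertex, so the answer is unchanged and $k$ grows by one. For an undirected instance, root the tree arbitrarily and replace every edge of the host by two opposite arcs. Finally, an out-tree of bounded out-degree with fewer than $M$ internal vertices has $O(k)$ vertices. So deterministic Color Coding can replace {\bf few-internal}.
\end{proof}

\section{Conclusion}

We have shown that out-tree containment above the minimum out-degree can be decided in single-exponential time, although the corresponding problem for directed cycles is NP-hard. The constants in our exponent are very large, and we made no attempt to reduce them.

Two questions remain. Randomness is used only for out-trees with $O(k+\log n)$ internal vertices, and it would be interesting to remove it by derandomizing Lemma \ref{buckets}. We also do not know whether Theorem \ref{main} extends to arbitrarily oriented trees in digraphs whose in- and out-degrees are all at least $\delta$.

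\section{Appendix}

\subsection{Proof of Lemma \ref{cc}}

We use the dynamic program of \cite{AYZ} with additional counters. Order the children of each vertex $t$ of $F$. Let $F_{t,i}$ consist of $t$ and the subtrees rooted at its first $i$ children. For each $t$ and $i$, we store one admissible map on $F_{t,i}$, if there is one, for every combination of the following data: the value $f(t)$, the set of colors used, the two total weights, and whether one of the first $i$ children is mapped into $V(D)$.

The entries for $i=0$ are immediate. An entry for $F_{t,i}$ combines an entry for $F_{t,i-1}$ with an entry for the full subtree of the $i$-th child. The two color sets must be disjoint, the new arc must satisfy $R$, and the condition on $*$ must hold at $t$. All three conditions can be checked from the stored data. There are $3^q$ pairs of disjoint color sets and polynomially many values of the other data. \qed

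\subsection{Proof of Lemma \ref{rounds}}

Start with the value $1$. Divide it by $1-\gamma/2$ after each active round, and halve it after each successful round. The conditional expectation of the value does not increase in any round, so the final value has expectation at most $1$. On the event in the statement, the final value is at least $e^{2k}2^{-k}>2^k\ge n$. Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{slots}}

Search $F$ depth-first, visiting the children of each vertex in nondecreasing order of subtree size. Stop when $12j$ internal vertices have been visited. Let $A$ be the set of these vertices, and let $z$ be the last of them. For $a\in A$, let $b(a)$ be its first child. Call $a$ \emph{good} if $b(a)$ has at most one child, so that $a$ begins a slot. Let $g$ be the number of good vertices. Note that a vertex of $A$ with a leaf child is good.

If $a\ne z$ is not good, then $b(a)$ belongs to $A$ and has at least two children. We count the vertices $b\in A$ with at least two children.
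\begin{itemize}
\item At most $g$ of them have a leaf child.
\item At most $g$ of them have two children in $A$. Indeed, there are fewer such vertices than vertices of $A$ with no child in $A$, and each of the latter is good or equals $z$.
\item Every other such $b$ has an internal child that has not been visited. So either $b=z$, or $z$ lies in the subtree of the first child of $b$, which has at most half the size of the subtree of $b$. There are at most $1+\log_2m\le k+1$ such vertices.
\end{itemize}
Hence $12j\le3g+k+2$, which gives $g\ge3j$. Choose $j$ good vertices whose depths are congruent modulo $3$. The slots that they begin are disjoint. The set $A$ together with these slots has at most $36j$ vertices and is closed under taking parents in $F$. \qed

\subsection{Proof of Lemma \ref{perm}}

Impose the forbidden pairs one at a time. Let $\mathcal B$ be the set of bijections that avoid the pairs imposed so far, and let $(x,y)$ be the next pair. Take $\pi\in\mathcal B$ with $\pi(x)=y$. For at least $N/2$ elements $x'$, neither $(x,\pi(x'))$ nor $(x',y)$ is forbidden. Exchanging the values at $x$ and $x'$ gives a member of $\mathcal B$ from which $x'$ and $\pi$ can be recovered. So at most a fraction $2/N$ of $\mathcal B$ uses $(x,y)$. The required probability is therefore at least $(1-2/N)^h\ge e^{-4h/N}$. \qed

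\end{document}
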